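\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}

\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathsf D}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
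\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\rlim}{\mathbf{R}\mathrm{lim}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Detecting local cohomology from Ext-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a local ring essentially of finite type over a field of cardinality $\aleph_c$, and let $M$ be a finitely generated $R$-module. We determine exactly which of the modules $\ext^i_R(\comp R,M)$ vanish. For $i\leq c$ the module is zero if and only if $\HH^i_\m(M)=0$; for $i=c+1$ it is zero if and only if $\dim M\leq c$; for larger $i$ it is always zero. We also prove the local form of a conjecture of Gruson, and we compute the projective dimension of the formal power series over the algebraic ones.
\end{abstract}

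\maketitle

\section*{Introduction}

Frankild and Sather-Wagstaff~\cite[Thm.~A]{FS}, following Jensen~\cite[(8.1)]{J2} and Buchweitz and Flenner~\cite[(2.3)]{BF}, give a homological test for completeness: a finitely generated module $M$ over a noetherian local ring $R$ is complete precisely when $\ext^i_R(\comp R,M)=0$ for $1\leq i\leq\dim M$. The test has since been extended to other flat extensions and to conditions weaker than vanishing; see~\cite{AS,FSW}. These results say that an incomplete module has a nonzero Ext-module somewhere in this range, but they do not say where. Anderson and Sather-Wagstaff~\cite[\S4]{AS} treat discrete valuation rings. Asgharzadeh and Mahdavi~\cite{AM} ask for the projective dimension of $\comp R$ and compute examples.

Here we locate all the nonzero Ext-modules over the local rings of algebraic geometry. For a field $k$, define the ordinal $c$ by $|k|=\aleph_c$, with $c=0$ if $k$ is finite. Our main result is proved in~\ref{proofA}.

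\begin{intthm}\label{thmA}
Let $(R,\m)$ be a local ring essentially of finite type over $k$, and let $M$ be a finitely generated $R$-module. Then $\ext^i_R(\comp R,M)\neq0$ if and only if one of the following holds.
\begin{enumerate}[\quad\rm(i)]
\item $i\leq c$ and $\HH^i_\m(M)\neq0$.
\item $i=c+1\leq\dim M$.
\end{enumerate}
\end{intthm}

Thus, over a large field, these Ext-modules detect depth, dimension and the Cohen--Macaulay property. Over any field one has $\pd_R\comp R=\min\{c+1,\dim R\}$.

The core of Theorem~\ref{thmA} is the next vanishing result, proved in~\ref{proofB}. It shows that the vanishing is already caused by the henselization. In it, $A(T)$ denotes the localization of the polynomial ring $A[T]$ at the extension of the maximal ideal of $A$.

\begin{intthm}\label{thmB}
Let $e\geq1$. Assume either that $R=A(T)$, with $A$ any noetherian local ring and $|T|\geq\aleph_{e-1}$, or that $R$ is a local ring essentially of finite type over an uncountable field of cardinality at least $\aleph_{e-1}$. Let $\fa$ be a proper ideal of $R$ and $M$ a finitely generated $R$-module with $\grade(\fa,M)\geq e$. Then
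$$\ext^i_R(X,M)=0\qquad\text{for all }i<e$$
and every module $X$ over the henselization of the pair $(R,\fa)$. In particular, this holds when $X$ is the $\fa$-adic completion of $R$.
\end{intthm}

The closest earlier vanishing theorems concern the quotient field $Q$ of a polynomial ring over an uncountable field. Gruson~\cite[(3.2)]{G} proved that $\ext^1_R(Q,R)=0$ for the local ring $R$ of the plane at the origin, and Thorup~\cite{T} extended this to all closed points in all dimensions at least two. Gruson conjectured a description of every $\ext^i_R(Q,R)$; it is recorded in~\cite[\S1]{T} for polynomial rings, together with its local analogue. Nakamura~\cite{N} proved the polynomial version when $\min\{c+1,d\}=2$, where $d$ is the number of variables, and left the local version open even in that case. We prove the local version in~\ref{proofC}.

\begin{intthm}\label{thmC}
Let $R$ be the localization of $k[X_1,\dots,X_d]$ at a maximal ideal, with quotient field $Q$. Then $\ext^i_R(Q,R)\neq0$ if and only if $i=\min\{c+1,d\}$.
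\end{intthm}

Henselian rings behave differently, as the last result shows; see~\ref{proofD}.

\begin{intthm}\label{thmD}
Let $k$ be uncountable and let $R=k\langle X_1,\dots,X_d\rangle$ be the ring of algebraic power series. Then $\pd_R\comp R=\min\{c,d\}$. In particular, for $k=\mathbb C$ and $d\geq2$, the equality $\pd_R\comp R=1$ is equivalent to the continuum hypothesis.
\end{intthm}

Two ideas in the proofs are borrowed. Induction along the cardinals $\aleph_j$ is modeled on Osofsky's work~\cite{O} on the projective dimension of $Q$. Testing a class on uncountably many hyperplanes generalizes the classical way of recognizing a rational function from its restrictions to lines. The new steps are a moving argument for denominators, prepared in Section~\ref{sec1} and carried out in Section~\ref{sec2}, and the use of generic quadratic covers in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} contain the remaining proofs.

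\section{Generic hyperplane sections}\label{sec1}

\noindent\emph{All rings are commutative, local and semilocal rings are noetherian, and complexes are indexed cohomologically. We write $X\in\D^{\geq e}$ when $\HH^i(X)=0$ for all $i<e$. The zero module has infinite depth.}

\begin{para}\label{facts}
Two standard facts are used repeatedly.
\begin{enumerate}[\rm(a)]
\item\label{adj} Let $F$ be an $R$-algebra and $X$ an $F$-module. Then
$$\rhom_R(X,N)\simeq\rhom_F(X,\rhom_R(F,N)).$$
So if $\rhom_R(F,N)$ is in $\D^{\geq e}$, then so is $\rhom_R(X,N)$, and $\ext^e_R(X,N)\cong\Hom_F(X,\ext^e_R(F,N))$.
\item\label{bound} A flat module over a noetherian ring $R$ has projective dimension at most $\dim R$. If $|R|\leq\aleph_n$ with $n$ finite, it has projective dimension at most $n+1$. See~\cite[Seconde Partie, (3.2.6), (3.3.2)]{RG} and~\cite[Prop.~6]{J1}.
\end{enumerate}
\end{para}

\begin{para}\label{notation}
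In this section and the next, $A$ is a semilocal ring whose Jacobson radical is generated by $x=(x_1,\dots,x_s)$. We fix an integer $e\geq1$ and a finitely generated $A$-module $M$ with $\depth M_\n\geq e$ for each maximal ideal $\n$.

Let $T$ be a set of variables and put $B=A[T]$. A polynomial is \emph{primitive} if it lies in none of the ideals $\n B$. Inverting the primitive polynomials gives the ring $A(T)$. It is noetherian~\cite{GH} and faithfully flat over $A$, and its maximal ideals are the $\n A(T)$. Put $M(T)=M\otimes_AA(T)$. For $T_0\subseteq T$ one has $A(T)=A(T_0)(T\setminus T_0)$, and every finitely generated $A(T)$-module is extended from some $A(T_0)$ with $T_0$ finite.

Fix pairwise disjoint $s$-tuples $t_\alpha$ of distinct variables from $T$, indexed by a set $\Lambda$. For $\alpha\in\Lambda$ and finite $\Gamma\subseteq\Lambda$, set
$$\ell_\alpha=\textstyle\sum_it_{\alpha,i}x_i\qquad\text{and}\qquad M_\Gamma=M\otimes_AB/(\ell_\gamma\mid\gamma\in\Gamma).$$
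If $\fp$ is a nonmaximal prime of $A$, then the $\ell_\alpha$ are independent linear forms over its residue field $\kappa(\fp)$.
\end{para}

\begin{para}\label{primes}
The ring $B$ need not be noetherian, but it is free over each noetherian subring $A[T_0]$ with $T_0$ finite. By a \emph{prime} of $B$ we always mean a finitely generated prime ideal, that is, one extended from such a subring. For a prime $\fq$ the ring $B_\fq$ is noetherian, and we set $\delta(\fq)=\depth(M\otimes_AB)_\fq$.

A \emph{coordinate subalgebra} of $B$ is an $A$-subalgebra $C$ generated by part of some system of polynomial variables for $B$ over $A$. The same conventions apply to $C$. With $\fp=\fq\cap C$, the depth formula for flat maps gives
\begin{equation}\label{depth}
\delta(\fq)=\delta(\fp)+\hgt(\fq/\fp B).
\end{equation}
\end{para}

\begin{lem}\label{section}
Let $O$ be a local domain and an $A$-algebra, with maximal ideal generated by $x$. If $|\Gamma|<\dim O$, then no primitive polynomial of $O[T]$ lies in the ideal of $\Frac(O)[T]$ generated by the $\ell_\gamma$ with $\gamma\in\Gamma$.
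\end{lem}

\begin{proof}
We may assume that $T$ is finite. Choose a prime $\fq\subseteq xO[T]$ minimal over the $\ell_\gamma$, and set $\fp=\fq\cap O$. As $\hgt\fq\leq|\Gamma|<\dim O$, the prime $\fp$ is not maximal. The $\ell_\gamma$ are then independent linear forms over $\kappa(\fp)$, so $\hgt\fq\geq\hgt\fp+|\Gamma|$. Hence $\fp=0$, and $\fq$ is the contraction of the ideal in question.
\end{proof}

\begin{lem}\label{regular}
Assume that $|\Gamma|<e$. For each prime $\fq$ of $B$ containing the $\ell_\gamma$ with $\gamma\in\Gamma$, one has $\depth(M_\Gamma)_\fq=\delta(\fq)-|\Gamma|$. Moreover, primitive polynomials are nonzerodivisors on $M_\Gamma$.
\end{lem}

\begin{proof}
Set $\fp=\fq\cap A$. By~\eqref{depth} one has $\delta(\fq)\geq e$ if $\fp$ is maximal, and $\delta(\fq)\geq\delta(\fp)+|\Gamma|$ otherwise. So the $\ell_\gamma$ generate an ideal of grade at least $|\Gamma|$ on $M\otimes_AB$. They therefore form a regular sequence on it locally at each such $\fq$, which gives the formula.

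A zerodivisor on $M_\Gamma$ lies in such a prime $\fq$ with $\delta(\fq)=|\Gamma|$. The inequalities show that $\fp$ is then a nonmaximal associated prime of $M$, and that $\fq$ is the preimage of $(\ell_\gamma\mid\gamma\in\Gamma)\kappa(\fp)[T]$. For a maximal ideal $\n\supseteq\fp$ one has $\dim(A/\fp)_\n\geq\depth M_\n>|\Gamma|$. Lemma~\ref{section} gives $\fq\subseteq\n B$.
\end{proof}

\section{Inverting generic forms}\label{sec2}

The following result is proved in~\ref{proofgeneric}.

\begin{thm}\label{generic}
Assume that $|\Lambda|\geq\aleph_{e-1}$, and set $F=B[\ell_\alpha^{-1}\mid\alpha\in\Lambda]$. If $N$ is a direct sum of copies of $M(T)$, then $\rhom_B(F,N)\in\D^{\geq e}$.
\end{thm}

An Ext-class involves few variables. It therefore survives restriction to a hyperplane $\ell_\alpha=0$ in new variables, provided that no new denominators are allowed. To remove the new denominators, we move them along the hyperplane until their zero sets have almost nothing in common. This requires more general localizations than $A(T)$.

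\begin{para}\label{charts}
Choose disjoint subsets $\Lambda_1,\dots,\Lambda_e$ of $\Lambda$ with $|\Lambda_j|=\aleph_{j-1}$. Set $\Lambda_{\leq j}=\Lambda_1\cup\dots\cup\Lambda_j$ and $F_j=B[\ell_\beta^{-1}\mid\beta\in\Lambda_{\leq j}]$.

Given a finite set $T^0\subseteq T$, a \emph{chart} is a subalgebra $C^0[Y]$ of $B$, where $C^0$ is a coordinate subalgebra of $A[T^0]$ and $Y\subseteq T\setminus T^0$. A multiplicative set $U\subseteq B$ is \emph{$j$-admissible} if it is generated by the primitive polynomials in finitely many charts
$$C_i=C_i^0[Y_i]\qquad(i=1,\dots,n)$$
with a common $T^0$, and each $Y_i$ contains $t_\beta$ for all $\beta\in\Lambda_{\leq j}$. The set of all primitive polynomials is $j$-admissible for every $j$.

For $T^0\subseteq T'\subseteq T$, put $C_i'=C_i^0[Y_i\cap T']$, and let $U'$ be generated by the primitive polynomials in the $C'_i$. A second subset $T''$ gives $C''_i$ and $U''$ in the same way.
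\end{para}

\begin{para}\label{moving}
Here is the setting for the next two lemmas. Let $1\leq j<e$, let $U$ be $(j+1)$-admissible with $n$ charts, and fix $\alpha\in\Lambda_{j+1}$. Let $T'\subseteq T''$ be subsets of $T$ of cardinality $\aleph_{j-1}$. Assume that $T'$ contains $T^0$ and the $t_\beta$ with $\beta\in\Lambda_{\leq j}$, and that $T''$ is a disjoint union $T'\sqcup t_\alpha\sqcup Z$.

Set $\nu=ne+1$. For $a=1,\dots,\nu$ choose a copy $Z_a$ of $Z$ and a generic alternating $s\times s$ matrix $\Omega_a$, all made of distinct variables from $T\setminus T''$. This is possible because $|T|\geq\aleph_j$. Define $A[T']$-algebra homomorphisms
$$\sigma_a\colon A[T'']\to B,\qquad Z\mapsto Z_a,\qquad t_\alpha\mapsto t_\alpha+\Omega_ax,$$
and set $U_a=\sigma_a(U'')$. Then $\sigma_a(\ell_\alpha)=\ell_\alpha$ and $U'\subseteq U_a$. The algebras $\sigma_a(C''_i)$ are charts once $t_\alpha$ and the entries of the $\Omega_a$ are added to $T^0$. Hence every nonempty product of the sets $U_a$ is $j$-admissible.

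Put $B^-=A[T\setminus t_\alpha]$. Call a prime $\fq$ of $B$ \emph{critical} if it contains a primitive polynomial and is the preimage of $\ell_\alpha\kappa(\fp)[t_\alpha]$, for a prime $\fp$ of $B^-$ such that $\fp\cap A$ is not maximal and $\fp\subseteq\n B^-$ for some maximal ideal $\n$ of $A$.
\end{para}

\begin{lem}\label{support}
Let $\fq$ be a prime of $B$ that contains $\ell_\alpha$, meets every $U_a$, and misses $U'$. Then $\delta(\fq)\geq e$. If equality holds, then $\fq$ is critical.
\end{lem}

\begin{proof}
The prime $\fq$ contains a primitive polynomial. So if $\fq\cap A=\n$ is maximal, then $\fq\supsetneq\n B$ and $\delta(\fq)>e$. Assume that $\fq\cap A$ is not maximal.

There is a $q\in U''$ with $\sigma_a(q)\in\fq$ for all $a$. Write $q=q_1\cdots q_n$ with $q_i\in C''_i$ primitive. For some $i$, one has $\sigma_a(q_i)\in\fq$ for at least $e+1$ values of $a$. Set
$$C=C'_i,\qquad\fp=\fq\cap C,\qquad\fq_1=\fq\cap C[t_\alpha].$$
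Consider the images of the $\sigma_a(q_i)$ in the rings $\kappa(\fq_1)[\Omega_a,Z_a]$. They are copies of one polynomial in disjoint sets of variables. If this polynomial is nonzero, then $\hgt(\fq/\fq_1B)\geq e+1$, and $\delta(\fq)>e$ by~\eqref{depth}.

Suppose that it is zero. Over $\kappa(\fq_1)$ the vector $x$ is nonzero, and the image $\bar t$ of $t_\alpha$ lies on the hyperplane $\ell_\alpha=0$. So $\Omega\mapsto\bar t+\Omega x$ is an affine-linear surjection onto this hyperplane. It follows that $\ell_\alpha$ divides $q_i$ over $\kappa(\fq_1)$, and hence in $\kappa(\fp)[t_\alpha,Z]$.

Since $\fq$ misses $U'$, the prime $\fp$ contains no primitive polynomial. So $\fp\subseteq\n C$ for some $\n$. Lemma~\ref{section}, applied to $O=(C/\fp)_{\n C}$ and the primitive polynomial $q_i$, shows that $\dim O=1$. Therefore
$$\delta(\fp)\geq\delta(\n C)-1\geq e-1.$$
As $\ell_\alpha\in\fq\setminus\fp B$, equation~\eqref{depth} gives $\delta(\fq)\geq e$. If equality holds, then $\hgt(\fq/\fp B)=1$, so $\fq$ is the preimage of the ideal generated by $\ell_\alpha$ in $\kappa(\fp)\otimes_CB$. The prime $\fp B^-$ then shows that $\fq$ is critical.
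\end{proof}

\begin{lem}\label{reduced}
Assume that $\alpha\notin\Gamma$ and $|\Gamma|\leq e-j-1$. Set $L=(U')^{-1}M_{\Gamma\cup\{\alpha\}}$, and consider the \v Cech complex
$$K=\Bigl(L\to\textstyle\bigoplus_aU_a^{-1}L\to\bigoplus_{a<b}(U_aU_b)^{-1}L\to\cdots\Bigr)$$
with $L$ in degree $0$. Then $K\in\D^{\geq j}$. Moreover, for each nonzero $\eta\in\HH^j(K)$ there is a $\beta\in\Lambda_1$ such that $\eta$ is not divisible by all powers of $\ell_\beta$.
\end{lem}

\begin{proof}
\emph{Step 1: associated primes.} The complex $K$ is the direct limit, over $q\in U''$, of the \v Cech complexes $K_q$ of $L$ on the ideals $I_q=(\sigma_1(q),\dots,\sigma_\nu(q))$. Up to a denominator in $U'$, each element of $\HH^i(K_q)$ is defined over a noetherian subring $A[T_0]$. So if it survives localization at a multiplicative set $W\supseteq U'$, then one of its multiples has as annihilator a prime $\fq$ that misses $W$. This prime contains $\ell_\alpha$ and $I_q$. If $i$ is the least degree with $\HH^i(K_q)\neq0$, then Lemmas~\ref{regular} and~\ref{support} give
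$$i=\depth L_\fq=\delta(\fq)-|\Gamma|-1\geq j,$$
and $i=j$ forces $\fq$ to be critical.

Thus $K\in\D^{\geq j}$. Set $H=\HH^j(K)$. As $K_q\simeq\mathbf R\Gamma_{I_q}(K)$, the module $\HH^j(K_q)$ is the $I_q$-torsion submodule of $H$. So each element of $H$ that survives in $W^{-1}H$ has a multiple whose annihilator is a critical prime missing $W$. Replacing $\eta$ by a multiple, we may assume that its annihilator is a critical prime $\fq$.

\emph{Step 2: specializing $\fq$ to the closed fiber.} Let $\fp\subseteq\n B^-$ be as in the definition of a critical prime, and set $\kappa=\kappa(\n B^-)$. Choose a valuation ring $\mathcal V$ of $\kappa(\fp)$ dominating $(B^-/\fp)_{\n B^-}$, with residue field $\kappa'$. For a suitable $i$ one has $\ell_\alpha=x_i\ell'$, where $\ell'\in\mathcal V[t_\alpha]$ is monic in $t_{\alpha,i}$. Every element of $\fq$ is divisible by $\ell'$ in $\mathcal V[t_\alpha]$. Hence $\fq$ is contained in
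$$\fz=\ker\bigl(B\to\kappa'[t_\alpha]/(\ell')\bigr).$$
This ideal is the preimage of a prime of $\kappa[t_\alpha]$ of height at most one. That prime is nonzero because $\fq$ contains a primitive polynomial. So it is generated by an irreducible polynomial $h$. In particular $\fz$ is finitely generated, contains every $\ell_\beta$, and misses $U'$.

Let $\lambda$ be an indeterminate. Any $s$ of the vectors $t_\beta\in\kappa^s$ with $\beta\in\Lambda_1$ are linearly independent, and $h$ is not constant. So we can choose $\beta\in\Lambda_1$ with
\begin{equation}\label{direction}
h(t_\alpha-\lambda t_\beta)\neq h(t_\alpha).
\end{equation}

\emph{Step 3: $\ell_\beta$ is a nonzerodivisor on $H_\fz$.} If not, Step~1 with $W=B\setminus\fz$ provides a critical prime $\fq_1\subseteq\fz$ containing $\ell_\beta$. The substitution $t_\alpha\mapsto t_\alpha+\lambda t_\beta$ takes $\ell_\alpha$ to $\ell_\alpha+\lambda\ell_\beta$, so it fixes $\ell_\alpha$ modulo $\fq_1\cap B^-$. Since $\fq_1$ is critical, the substitution maps $\fq_1$ into $\fq_1[\lambda]\subseteq\fz[\lambda]$.

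Let $f\in\kappa[t_\alpha]$ be the image of a primitive polynomial in $\fq_1$. Then $f\neq0$, and $h$ divides $f(t_\alpha+\lambda t_\beta)$ in $\kappa[t_\alpha,\lambda]$. So $h(t_\alpha-\lambda t_\beta)$ divides $f(t_\alpha)$ and cannot involve $\lambda$. This contradicts~\eqref{direction}.

\emph{Step 4: conclusion.} Suppose that $\eta=\ell_\beta^r\eta_r$ for every $r$. By Step~3, the image of each $\eta_r$ in $H_\fz$ is killed by $\fq$. Since $\fq$ meets every $U_a$ and $K\in\D^{\geq j}$, one has
$$\Hom_{B_\fz}((B/\fq)_\fz,H_\fz)\cong\ext^j_{B_\fz}((B/\fq)_\fz,L_\fz).$$
This is a finitely generated module over the noetherian local ring $B_\fz$. Krull's intersection theorem shows that $\eta$ vanishes in $H_\fz$. That is impossible, as its annihilator $\fq$ lies in $\fz$.
\end{proof}

\begin{para}\label{proofgeneric}
\emph{Proof of Theorem~\ref{generic}.} We prove the following for $j=1,\dots,e$.
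\begin{quote}
$(*_j)$ If $U$ is $j$-admissible, $|\Gamma|\leq e-j$, and $N=(U^{-1}M_\Gamma)^{(V)}$ for some set $V$, then $\rhom_B(F_j,N)\in\D^{\geq j}$.
\end{quote}
The theorem follows from $(*_e)$ and~\ref{facts}\eqref{adj}.

For $j=1$, Lemma~\ref{regular} embeds $N$ in a direct sum of finitely generated $A(T)$-modules. Each $\ell_\beta$ lies in the Jacobson radical of $A(T)$, so $\Hom_B(F_1,N)=0$ by Krull's theorem.

Assume $(*_j)$ with $j<e$, and let $U,\Gamma,N$ be as in $(*_{j+1})$. The module $F_j$ is extended from a localization of $A_j=A[t_\beta\mid\beta\in\Lambda_{\leq j}]$ at $\aleph_{j-1}$ elements. Write $E^i(-)$ for Ext over $A_j$ out of that localization. On $B$-complexes it agrees with $\ext^i_B(F_j,-)$. The localization has a free resolution with terms of rank at most $\aleph_{j-1}$. So $E^i$ commutes with direct limits of modules over index sets in which any $\aleph_{j-1}$ elements have an upper bound.

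By $(*_j)$ and~\ref{facts}\eqref{adj}, it suffices to show that a class $\xi\in E^j(N)$ divisible by every $\ell_\alpha$ with $\alpha\in\Lambda_{j+1}$ is zero. Consider subsets $T'\subseteq T$ of cardinality $\aleph_{j-1}$ that contain $T^0$ and the $t_\beta$ with $\beta\in\Lambda_{\leq j}\cup\Gamma$. The module $N$ is the direct limit of the corresponding modules
$$N'=(U')^{-1}\bigl(M\otimes_AA[T']/(\ell_\gamma\mid\gamma\in\Gamma)\bigr)^{(V)}.$$
Hence $\xi$ comes from a class $\xi'\in E^j(N')$ for some $T'$. As $|\Lambda_{j+1}|=\aleph_j$, we can choose $\alpha\in\Lambda_{j+1}$ with $t_\alpha$ disjoint from $T'$. The class $\xi'$ dies in $E^j(N/\ell_\alpha N)$. So it already dies in $E^j(N''/\ell_\alpha N'')$ for some $T''\supseteq T'\cup t_\alpha$ of cardinality $\aleph_{j-1}$.

We are now in the setting of~\ref{moving}. Let $L$ and $K$ be as in Lemma~\ref{reduced}, and let $\xi_L$ be the image of $\xi'$ in $E^j(L^{(V)})$. The map $N'\to U_a^{-1}L^{(V)}$ factors through $N''/\ell_\alpha N''$ by way of $\sigma_a$. So $\xi_L$ dies in $E^j(U_a^{-1}L^{(V)})$ for every $a$.

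Let $\check C$ be the complex $(K^1\to K^2\to\cdots)^{(V)}$, starting in degree $0$. There is an exact triangle
$$K^{(V)}\to L^{(V)}\to\check C\to.$$
Statement $(*_j)$, for the set $\Gamma\cup\{\alpha\}$, applies to every term of $\check C$. Hence the map $E^j(\check C)\to E^j(\check C^0)$ is injective, and $\xi_L$ comes from $E^j(K^{(V)})$. By Lemma~\ref{reduced},
$$E^j(K^{(V)})\cong\Hom_B(F_j,\HH^j(K)^{(V)})=0.$$
Thus $\xi_L=0$. Finally, setting the variables outside $T'$ equal to zero gives an $A[T']$-linear retraction of $N'\to L^{(V)}$. So $\xi'=0$, and $\xi=0$. \qed
\end{para}

\section{Generic quadratic covers}\label{sec3}

To pass from localizations to the henselization we need a lemma on derived limits.

\begin{lem}\label{limits}
Let $\Lambda$ be a set of cardinality $\aleph_{e-1}$, and let $G=\bigoplus_pG_p$ be a direct sum of inverse systems of abelian groups, indexed by the finite subsets $J\subseteq\Lambda$. Assume that for each $p$ there is a finite set $\Lambda_p$ such that $G_p(J)=0$ unless $J\subseteq\Lambda_p$. Then $\rlim\,G\in\D^{\geq e}$.
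\end{lem}

\begin{proof}
Write $\Lambda=\Lambda'\sqcup\Lambda''$ with $|\Lambda'|=\aleph_{e-2}$, taking $\Lambda'$ empty if $e=1$. For finite $J\subseteq\Lambda''$, let $G^J$ be the system $J'\mapsto G(J'\cup J)$ on the finite subsets of $\Lambda'$. By induction on $e$, each $\rlim\,G^J$ is in $\D^{\geq e-1}$. Hence so is $\rlim\,G$, and
$$\textstyle\lim^{e-1}G\cong\lim_J\lim^{e-1}G^J.$$
Let $(\xi_J)$ be an element of this limit and fix $J$. In the standard complex computing derived limits, $\xi_J$ is represented by a cocycle with fewer than $\aleph_{e-1}$ entries. So it comes from a summand $\bigoplus_{p\in\Sigma}G_p$ with $|\Sigma|<\aleph_{e-1}$. Choose $\alpha\in\Lambda''$ outside all the $\Lambda_p$ with $p\in\Sigma$. This summand contributes nothing to $G^{J\cup\{\alpha\}}$, while $\xi_J$ is the image of $\xi_{J\cup\{\alpha\}}$. Thus $\xi_J=0$.
\end{proof}

\begin{para}\label{covers}
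Let $A$ be a local ring and $\fa=(y_1,\dots,y_r)$ a proper ideal. Let $R=A(T)$ with $|T|\geq\aleph_{e-1}$, and write $\m$ for its maximal ideal. Choose disjoint $r$-tuples $t_\alpha$ in $T$, indexed by a set $\Lambda$ of cardinality $\aleph_{e-1}$, and put $g_\alpha=\sum_it_{\alpha,i}y_i$. For finite $J\subseteq\Lambda$, set
$$S_J=R[z_\alpha\mid\alpha\in J]/(z_\alpha^2+z_\alpha-g_\alpha\mid\alpha\in J).$$
This is a finite free $R$-algebra. Its maximal ideals correspond to the choices $z_\alpha\in\{0,-1\}$ modulo $\m$. Let $\Theta_J$ be its localization at $\n_J=(\m,z_\alpha\mid\alpha\in J)$, and let $\Theta$ be the direct limit of the $\Theta_J$. Then $\Theta$ is a flat $R$-algebra, and by Hensel's lemma it maps to the henselization of $(R,\fa R)$.
\end{para}

\begin{prop}\label{theta}
In the setting of~\ref{covers}, let $M$ be a finitely generated $A$-module with $\grade(\fa,M)\geq e$. If $N$ is a direct sum of copies of $M(T)$, then $\rhom_R(\Theta,N)\in\D^{\geq e}$.
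\end{prop}

\begin{proof}
For an injective $R$-module $E$, set
$$G_J(E)=\{\varphi\in\Hom_R(\Theta_J,E)\mid\Theta_J\varphi\text{ is finitely generated over }R\}.$$
These modules form an inverse system under restriction. Each $\varphi\in G_J(E)$ has finitely generated image, so $G_J$ commutes with direct sums. Let $E^\bullet$ be a minimal injective resolution of $N$, and define $C_J$ by the exact sequence
$$0\to G_J(E^\bullet)\to\Hom_R(\Theta_J,E^\bullet)\to C_J\to0.$$
The derived limit of the middle terms is $\rhom_R(\Theta,N)$. It therefore suffices to show that each $C_J$, and also $\rlim_JG_J(E^\bullet)$, lies in $\D^{\geq e}$.

\emph{Step 1: the complexes $C_J$.} One has $C_\emptyset=0$, so let $J\neq\emptyset$. Write $S=S_J$, and let $S'$ be its semilocalization at the maximal ideals other than $\n_J$. The $S$-module $I=\Hom_R(S,E)$ is injective. So the map $I\to S'\otimes_SI$ is a split surjection. Its kernel $I_0$ is a sum of injective hulls of modules $S/\mathfrak P$ with $\mathfrak P$ contained in no maximal ideal but $\n_J$. In particular $I_0$ is a $\Theta_J$-module, and applying $\Hom_S(\Theta_J,-)$ gives an exact sequence
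$$0\to I_0\to\Hom_R(\Theta_J,E)\to\Hom_S(\Theta_J,S'\otimes_SI)\to0.$$
We claim that $I_0=G_J(E)$. For $\varphi\in I_0$ the module $\Theta_J\varphi=S\varphi$ is finitely generated over $R$. Conversely, if $\Theta_J\varphi$ is finitely generated over $R$, then $S'\otimes_S\Theta_J\varphi=0$ by Nakayama's lemma. So $\varphi$ maps to zero in the right-hand term, which is an $S'$-module. This proves the claim, and hence
$$C_J\simeq\rhom_{S'}(\Theta_J\otimes_SS',N')\qquad\text{where }N'=S'\otimes_S\Hom_R(S,N).$$

Let $T_J$ be the union of the $t_\alpha$ with $\alpha\in J$. The equations of $S$ define a finite algebra $A_J$ over $A(T_J)$. One has $S'=A'(T\setminus T_J)$, where $A'$ is the corresponding semilocalization of $A_J$. The module $N'$ is a direct sum of copies of $M'(T\setminus T_J)$, where $M'$ is a localization of $\Hom_{A(T_J)}(A_J,M(T_J))$. Over $A(T_J)$ this Hom-module is a finite sum of copies of $M(T_J)$. So $M'$ has depth at least $e$ at each maximal ideal of $A'$.

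Let $x_1,\dots,x_s\in A_J$ generate the intersection of the maximal ideals that survive in $A'$. They generate the Jacobson radical of $A'$, and they do not all lie in $\n_J$. So generic linear forms in the $x_i$, with coefficients from $T\setminus T_J$, are units in $\Theta_J$. Theorem~\ref{generic} for $A'$ and~\ref{facts}\eqref{adj} now give $C_J\in\D^{\geq e}$.

\emph{Step 2: the limit.} For $q<e$, the module $E^q$ is a sum of injective hulls $E(R/\fp)$ with $\fp\not\supseteq\fa$. By Lemma~\ref{limits}, it suffices to find for each such $\fp$ a finite set $\Lambda_\fp$ such that $G_J(E(R/\fp))=0$ unless $J\subseteq\Lambda_\fp$.

Write $\fp=\fp_0R$, with $\fp_0$ a prime of $A(T_0)$ and $T_0$ finite. Let $\Lambda_\fp$ be the set of those $\alpha$ for which $t_\alpha$ meets $T_0$. Suppose that $\alpha\in J\setminus\Lambda_\fp$. Then $g_\alpha$ is a nonzero linear form in the rational function field $\kappa(\fp)=\kappa(\fp_0)(T\setminus T_0)$. A root of $z^2+z-g_\alpha$ in this field would be a polynomial, which degrees rule out. So
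$$O=(R/\fp)[z]/(z^2+z-g_\alpha)$$
is a domain, and it has two maximal ideals.

Suppose that $0\neq\varphi\in G_J(E(R/\fp))$, and let $\mathfrak P$ be an associated prime of the $\Theta_J$-module $\Theta_J\varphi$. This module is killed by a power of $\fp$, and $R\setminus\fp$ acts injectively on it, so $\mathfrak P\cap R=\fp$. The local ring $\Theta_J/\mathfrak P$ is finite over $R/\fp$, and hence is a finite extension of the domain $O$. This contradicts lying over.
\end{proof}

\begin{para}\label{descent}
Let $R$ be a local ring essentially of finite type over an uncountable field $k$, and suppose given finitely many ideals and finitely generated modules. Replacing $k$ by a finitely generated extension inside $R$, we may assume that $R$ is the localization of an affine $k$-algebra at a maximal ideal. The algebra, its maximal ideal and the given data descend to a countable subfield $k_0$. Let $A$ be the resulting countable local ring, and let $T$ be a transcendence basis of $k$ over $k_0$. Then $|T|=|k|$ and
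$$R=A(T)\otimes_{k_0(T)}k.$$
Indeed, the right-hand side is integral over $A(T)$ and its closed fiber is a field, so it is already local. In particular, $R$ is a free $A(T)$-module.
\end{para}

\begin{para}\label{proofB}
\emph{Proof of Theorem~\ref{thmB}.} Suppose that $R=A(T)$. After moving finitely many variables into $A$, both $\fa$ and $M$ are extended from $A$. The module $X$ is a $\Theta$-module, so Proposition~\ref{theta} and~\ref{facts}\eqref{adj} apply.

In the second case, use~\ref{descent} to write $\fa=\fa_0R$ and $M=M_0\otimes_AR$. By faithful flatness, $\grade(\fa_0,M_0)\geq e$. As an $A(T)$-module, $M$ is a direct sum of copies of $M_0(T)$. Proposition~\ref{theta} gives
$$\rhom_R(\Theta\otimes_{A(T)}R,M)\simeq\rhom_{A(T)}(\Theta,M)\in\D^{\geq e}.$$
Since $X$ is a module over $\Theta\otimes_{A(T)}R$, we conclude as before. \qed
\end{para}

\section{Detecting local cohomology}\label{sec4}

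\begin{para}\label{proofA}
\emph{Proof of Theorem~\ref{thmA}.} By~\ref{facts}\eqref{bound}, one has $\ext^i_R(\comp R,-)=0$ for $i>c+1$.

Suppose that $c=0$. Then $R$ is countable, so a finitely generated module is complete exactly when it has finite length. By~\cite{FS}, the module $\Hom_R(\comp R,M)$ is the largest complete submodule of $M$, and $\ext^1_R(\comp R,M)$ vanishes exactly when $M$ is complete. This is the assertion.

Now let $c\geq1$. Let $\omega$ be a normalized dualizing complex for $R$, and for a finitely generated module $N\neq0$ set $\Phi(N)=\rhom_R(\comp N,\omega)$. As $\omega$ is a complex of injectives in nonpositive degrees, $\HH^p\Phi(N)=0$ for $p>0$. Write $R$ as a quotient of a regular local ring $P$ essentially of finite type over $k$, and let $j=\dim N$. Then $N$ is a module over a complete intersection quotient $G$ of $P$ of dimension $j$, and $\Phi(N)\simeq\rhom_G(\comp N,G)[j]$. Theorem~\ref{thmB}, applied to $G$ and its maximal ideal when $j\geq1$, gives
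\begin{equation}\label{range}
\HH^p\Phi(N)=0\quad\text{unless}\quad\min\{c+1,j\}-j\leq p\leq0.
\end{equation}
In particular, $\HH^0\Phi$ is exact on modules of dimension at most $c+1$. It does not kill $R/\m$, so it kills no nonzero such module.

Set $K^q=\HH^{-q}(\rhom_R(M,\omega))$. By local duality, $\dim K^q\leq q$, and $K^q\neq0$ if and only if $\HH^q_\m(M)\neq0$. Biduality yields
$$\rhom_R(\comp R,M)\simeq\rhom_R(\comp R\otimes_R\rhom_R(M,\omega),\omega),$$
and hence a spectral sequence
$$E_2^{p,q}=\HH^p\Phi(K^q)\Longrightarrow\ext^{p+q}_R(\comp R,M).$$
By~\eqref{range}, a nonzero term has either $p=0$, or $p<0$ and $p+q\geq c+1$. So for $i\leq c+1$ no differential enters or leaves $E_2^{0,i}$, and this term is nonzero exactly when $\HH^i_\m(M)\neq0$. For $i\leq c$ it is the only term of total degree $i$. This settles the degrees $i\leq c$.

It remains to treat $i=c+1$, with $c$ finite. If $\dim M\leq c$, then no nonzero term has total degree $c+1$. If $\dim M=c+1$, then $E_2^{0,c+1}\neq0$ by Grothendieck's nonvanishing theorem. If $\dim M>c+1$, then $M$ has a quotient of dimension $c+1$, and we use the right-exactness of $\ext^{c+1}_R(\comp R,-)$. \qed
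\end{para}

\begin{disc}
For uncountable $k$, the proof uses only that $\comp R$ is faithfully flat over $R$ and is a module over the henselization $R^h$. So Theorem~\ref{thmA} then holds with $R^h$ in place of $\comp R$. At a point of a complex variety it also holds for the ring of holomorphic germs.
\end{disc}

Since the first and last nonzero local cohomology modules sit in degrees $\depth M$ and $\dim M$, Theorem~\ref{thmA} and~\ref{facts}\eqref{bound} give the following.

\begin{cor}
Let $R$ and $M\neq0$ be as in Theorem~\ref{thmA}. The least and greatest $i$ with $\ext^i_R(\comp R,M)\neq0$ are $\min\{c+1,\depth M\}$ and $\min\{c+1,\dim M\}$. Moreover, $\pd_R\comp R=\min\{c+1,\dim R\}$. \qed
\end{cor}

\begin{ex}
Let $R$ be the local ring of a closed point on a smooth complex threefold. Then $\ext^i_R(\comp R,R)$ is nonzero for exactly one $i$. This is $i=2$ if the continuum hypothesis holds, and $i=3$ if it fails.
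\end{ex}

\begin{para}\label{proofC}
\emph{Proof of Theorem~\ref{thmC}.} The cases $d=0$ and $c=0$ are known; see the introduction of~\cite{T} and~\ref{facts}\eqref{bound}. Assume that $c,d\geq1$. Choose $A$ and $T$ as in~\ref{descent}, so that $A(T)$ is the localization of $k_0(T)[X_1,\dots,X_d]$ at a maximal ideal. Then
$$\rhom_R(Q,R)\simeq\rhom_{A(T)}(\Frac A(T),R),$$
and $R$ is free over $A(T)$. Theorem~\ref{generic} and~\ref{facts} give the vanishing for $i\neq\min\{c+1,d\}$. For the nonvanishing we may pass to a direct summand and assume that $R=A(T)$.

Suppose that $d\leq c+1$. By Theorem~\ref{thmA} one has $\rhom_R(\comp R,R)\simeq I[-d]$ for a module $I\neq0$. This module is injective, since $\comp R$ is flat and $R$ has injective dimension $d$. So $\ext^d_R(Q\otimes_R\comp R,R)\cong\Hom_R(Q,I)\neq0$. As $Q\otimes_R\comp R$ is a sum of copies of $Q$, we are done.

Suppose that $d>c+1$. For $Y\subseteq T$, let $Q_Y$ be the localization of $R$ at the nonzero elements of $A(Y)$. Call $Y$ \emph{small} if $|Y|=\aleph_{c-1}$. For small $Y$, the complex $\rhom_R(Q_Y,R)$ is concentrated in degree $c$, by Theorem~\ref{generic} and~\ref{facts}. It is also nonzero. To see this, take a regular system of parameters $x_1,\dots,x_d$ of $A$ and distinct variables $\tau_2,\dots,\tau_d$ outside $Y$. Initial forms show that $A(Y)$ embeds in the incomplete discrete valuation ring $O=R/(x_i-\tau_ix_1\mid i\geq2)$. Hence $\ext^1_R(Q_Y,O)\cong\comp O/O\neq0$, and $O$ has a finite free resolution over $R$.

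Fix a small set $Y_0$ and put $H=\ext^c_R(Q_{Y_0},R)$. For $0\neq f\in R$, Theorem~\ref{generic} gives $\ext^{c-1}_R(Q_{Y_0},R/fR)=0$, once the variables of $f$ are moved into $A$. So $H$ is torsion-free. For $Y\supseteq Y_0$ one has $\rhom_R(Q_Y,R)\simeq\rhom_R(Q_Y,H)[-c]$. Therefore
$$H_Y=\textstyle\bigcap_{0\neq f\in A(Y)}fH\cong\Hom_R(Q_Y,H)$$
is nonzero for small $Y$, while $H_T=0$.

Assume that $\ext^{c+1}_R(Q,R)=0$. Then $\ext^1_R(Q_Y,H)=0$ whenever $Y\supseteq Y_0$ is small or equal to $T$. This module is the cokernel of $H\to\lim H/fH$, the limit being over the nonzero $f\in A(Y)$. Thus we have the following.
\begin{quote}
$(\dagger)$ Let such a set $Y$ be the union of a chain of sets $Y_\beta\supseteq Y_0$. If $\xi_\beta\in H$ and $\xi_\gamma-\xi_\beta\in H_{Y_\beta}$ for $\gamma>\beta$, then some $\xi\in H$ satisfies $\xi-\xi_\beta\in H_{Y_\beta}$ for all $\beta$.
\end{quote}

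For $\tau\in T\setminus Y_0$, the automorphism $\rho_\tau\colon\tau\mapsto\tau+1$ of $R$ acts semilinearly on $H=\ext^c_{A(Y_0)}(\Frac A(Y_0),R)$. A cocycle involves at most $\aleph_{c-1}$ variables, so each element of $H$ is moved by at most $\aleph_{c-1}$ of the $\rho_\tau$.

We construct small sets $Y_\beta$ and elements $\xi_\beta$ as in $(\dagger)$, for $\beta<\omega_c$, starting with $\xi_0=0$. At limit ordinals, take the union and use $(\dagger)$. Given $Y_\beta$ and $\xi_\beta$, choose $0\neq\eta_\beta\in H_{Y_\beta}$, and choose $\tau_\beta\notin Y_\beta$ such that $\rho_{\tau_\beta}$ fixes $\xi_\beta$ and $\eta_\beta$. Set $\xi_{\beta+1}=\xi_\beta+\tau_\beta\eta_\beta$. Take $Y_{\beta+1}$ to contain $Y_\beta$, $\tau_\beta$ and the $\beta$th element of $T$, and to be so large that $\eta_\beta\notin H_{Y_{\beta+1}}$.

Let $\xi$ be given by $(\dagger)$ for the union $T$. Since $\rho_{\tau_\beta}$ preserves $H_{Y_{\beta+1}}$, one has
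$$\rho_{\tau_\beta}(\xi)-\xi\equiv\eta_\beta\not\equiv0\pmod{H_{Y_{\beta+1}}}.$$
So $\xi$ is moved by $\aleph_c$ of the automorphisms, a contradiction. \qed
\end{para}

\section{Algebraic power series}\label{sec5}

For a field $K$, write $R_K=K\langle X_1,\dots,X_d\rangle$. This is the henselization of the polynomial ring at the origin.

\begin{lem}\label{pure}
For fields $K\subseteq L$, the map $R_L\otimes_{R_K}\comp{R_K}\to\comp{R_L}$ is injective, and its cokernel is flat over $R_L$.
\end{lem}

\begin{proof}
Both modules are flat, so it suffices to prove injectivity modulo each prime $\mathfrak P$ of $R_L$. The ring $R_L/\mathfrak P$ is a direct limit, along faithfully flat maps, of local domains $O$ that are essentially of finite type over $R_K$ and have maximal ideal generated by the $X_i$. The formal fibers of the excellent henselian ring $R_K$ are geometrically integral~\cite[(18.9.1)]{EGA}. So the flat $O$-algebra $O\otimes_{R_K}\comp{R_K}$ has integral generic fiber, and it is a noetherian domain. By Krull's theorem it embeds in its $(X_1,\dots,X_d)$-adic completion $\comp O$. The latter embeds in the completion of $R_L/\mathfrak P$ by faithful flatness.
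\end{proof}

\begin{para}\label{proofD}
\emph{Proof of Theorem~\ref{thmD}.} By~\ref{facts}\eqref{bound} one has $\pd_R\comp R\leq d$. Suppose that $c$ is finite. Write $k$ as the union of a chain of subfields $k_\beta$, for $\beta<\omega_c$, of cardinality at most $\aleph_{c-1}$. By Lemma~\ref{pure}, the modules $N_\beta=R\otimes_{R_{k_\beta}}\comp{R_{k_\beta}}$ form a chain of submodules of $\comp R$. Its union is $\comp R$, because a series has only countably many coefficients. By the lemma again, $N_\beta/\sum_{\alpha<\beta}N_\alpha$ is extended from a flat $R_{k_\beta}$-module. So it has projective dimension at most $c$, by~\ref{facts}\eqref{bound}. Auslander's lemma~\cite[Prop.~3]{Au} says that such a bound passes from the quotients of a well-ordered chain to its union. Hence $\pd_R\comp R\leq c$.

For the lower bound we may factor out variables and assume that $1\leq d\leq c$. Suppose that $\comp R$ has a free resolution $P$ of length less than $d$. Fix a basis of $P$, a transcendence basis $T$ of $k$ over its prime field, and a series $f(u)=\sum_n\gamma_nu^n$ whose coefficients are distinct elements of $T$.

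By a \emph{model} we mean an elementary submodel of $(H(\theta),\in,<)$ having all these data as elements, where $\theta$ is large and $<$ is a well-ordering. Intersections of models are models. For a model $\cM$, the field $K=k\cap\cM$ has transcendence basis $T\cap\cM$, and $R\cap\cM=R_K$. By elementarity, $\comp R\cap\cM$ is a pure $R_K$-submodule of $\comp{R_K}$ with free resolution $P\cap\cM$. So the basis elements in $\cM$ span a subcomplex $P^\cM\subseteq P$ that resolves
$$N^\cM=R\otimes_{R_K}(\comp R\cap\cM).$$
This is a pure submodule of $\comp R$ by Lemma~\ref{pure}.

Take families $\Lambda_1,\dots,\Lambda_d$ of $d$-tuples from $T$, with all entries distinct and $|\Lambda_i|=\aleph_i$. For $i=d,\dots,1$ in turn, choose a model $\cN_i$ of cardinality $\aleph_{i-1}$ containing $t_{i+1},\dots,t_d$ and all members of $\Lambda_1,\dots,\Lambda_{i-1}$, and then choose $t_i\in\Lambda_i$ with no entry in $\cN_i$. For $I\subseteq\{1,\dots,d\}$, set $\cM_I=\bigcap_{i\notin I}\cN_i$ and $N_I=N^{\cM_I}$, the empty intersection being $H(\theta)$. Then $t_i\in\cM_{\{i\}}$, and the entries of $t_1,\dots,t_d$ are algebraically independent over $k\cap\cM_\emptyset$.

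Consider the alternating complex of flat modules
$$C=\Bigl(N_\emptyset\to\textstyle\bigoplus_iN_{\{i\}}\to\bigoplus_{i<j}N_{\{i,j\}}\to\cdots\to\comp R\Bigr)$$
in degrees $-d,\dots,0$. A basis element $b$ of $P$ lies in $\cM_I$ exactly when $I\supseteq\{i\mid b\notin\cN_i\}$. So in the corresponding complex of resolutions, $b$ contributes an exact row unless it lies in no $\cN_i$. Thus $C$ is quasi-isomorphic to $P/\sum_iP^{\cN_i}$, a complex of free modules in degrees greater than $-d$.

Set $r_i=\sum_jt_{i,j}X_j$ and $O=R/(r_i-r_1\mid i\geq2)$. Let $K$ now denote the field generated over $k\cap\cM_\emptyset$ by the entries of the $t_i-t_1$. Then $O\cong k\langle v\rangle$, with each $X_j$ mapping into $Kv$. All the $r_i$ map to one element $\lambda v$, and $\lambda$ is transcendental over $K$. Each $\overline N_I=N_I\otimes_RO$ is a pure submodule of $k[[v]]$ containing $O$, and
$$\HH^{1-d}(C\otimes_RO)\cong\bigl(\textstyle\bigcap_i\overline N_{\{i\}}\bigr)/\overline N_\emptyset.$$
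This module is divisible, since the intersection is again pure in $k[[v]]$ and $k\subseteq\overline N_\emptyset$. By the previous paragraph it embeds in a free $O$-module. So it is zero. Since $f(r_i)\in N_{\{i\}}$ for each $i$, we conclude that
$$f(\lambda v)\in\overline N_\emptyset\subseteq k\langle v\rangle\cdot K[[v]].$$

Thus $f(\lambda v)$ is a combination, with algebraic coefficients, of some $m$ series from $K[[v]]$. Apply automorphisms of $\overline k$ over $K$ taking $\lambda$ to distinct elements $\lambda_0,\dots,\lambda_m$. This yields a nontrivial relation
$$\textstyle\sum_\mu g_\mu f(\lambda_\mu v)=0\qquad\text{with }g_\mu\in\overline k\langle v\rangle.$$
The $\lambda_\mu$ and the coefficients of the $g_\mu$ lie in a finitely generated field. For all large $n$, some automorphism of $\overline k$ fixes this field and the $\gamma_l$ with $l\neq n$, and takes $\gamma_n$ to $\gamma_n+1$. Applying it and subtracting gives $\sum_\mu g_\mu\lambda_\mu^n=0$ for all large $n$. The $\lambda_\mu$ are distinct and nonzero, so every $g_\mu$ is zero, a contradiction. \qed
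\end{para}

\begin{disc}
If $|k|=\aleph_1$, then Theorem~\ref{thmD} and~\cite[Thm.~A]{FS} show that $\ext^1_R(\comp R,-)$ alone detects completeness of finitely generated modules over $R=k\langle X_1,\dots,X_d\rangle$. In particular $\ext^1_R(\comp R,R)\neq0$ for every $d\geq1$, so Theorem~\ref{thmA} does not extend to henselian rings. For $c\geq2$ we have not determined the individual Ext-modules over this ring.
\end{disc}

\end{document}
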